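\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Depth Preservation and Fixed Vectors for Dual Pairs over Dyadic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $F$ be a non-archimedean local field of characteristic different from 2 and residue characteristic $p$, and let $(G,G')$ be a reductive dual pair of type I over $F$. Certain central extensions of $G$ and $G'$ act on the \emph{Weil representation} $\omega$. Two irreducible representations $\pi$ and $\pi'$ are related by the \emph{local theta correspondence} when $\pi\otimes\pi'$ is a quotient of $\omega$.

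One of the basic invariants of such a representation is its \emph{depth}, defined by Moy and Prasad in \cite{MP1} and \cite{MP2}. When $p$ is odd, Pan \cite{P} proved that $\pi$ and $\pi'$ have the same depth, and a shorter proof appears in Appendix B of \cite{LM}. This result is the first step in explicit descriptions of the correspondence, and it is applied to the local Langlands correspondence in \cite{O}. Both proofs rely on the lattice model of \cite{MVW} and \cite{Wa}, which requires $p\neq2$.

For $p=2$ the correspondence is known to be a bijection by \cite{GT} and \cite{GSu}, but much less is known about its relation to compact open subgroups. The minimal types of $\omega$ are determined in \cite{SW}, and their Hecke algebras in \cite{TW}. Takeda \cite{Ta} constructed a dyadic lattice model, and conjectured that the description of fixed vectors due to Howe and Waldspurger (Theorem I.4 in Chapter 5 of \cite{MVW}) has an analogue there. He obtained partial results for sufficiently deep principal congruence subgroups. The restriction to odd $p$ is still present in the lattice model arguments of \cite{Tr}.

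\smallskip

Part of the difficulty is that Pan's statement is false as it stands for $p=2$ (see Remark \ref{fails}). The main result of this paper, Theorem \ref{main}, is an exact preservation of depth for all pairs of type I and every $p$. In it the depth of $\pi$ is measured after tensoring with the dual of the smallest Weil representation in the Witt tower, which turns $\pi$ into a representation of a Jacobi group.

For unramified unitary pairs with tame splitting characters, and for symplectic--even orthogonal pairs with unramified discriminant, this is the depth of Moy and Prasad. Hence Pan's theorem holds verbatim for these pairs over dyadic fields (Theorem \ref{MPpres}). For the metaplectic group we obtain a notion of depth that agrees, under the correspondence, with the Moy--Prasad depth on odd orthogonal groups (Corollary \ref{oddorth}). We also prove the dyadic form of the theorem of Howe and Waldspurger, for all sublattices (Theorem \ref{HW}).

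\smallskip

The proofs do not use a lattice model. Let $G$ be the isometry group of a space $W$. If the other space is split, then $\omega$ consists of functions on a power of $W$, and $G$ acts by substitution. Thus $\omega$ is a union of finite permutation representations of any compact open subgroup, and the invariants are spanned by characteristic functions of orbits. A congruence version of Witt's theorem determines these orbits, and expresses their characteristic functions through $G'$-translates of functions of smaller level. The general case follows by adding the negative of the anisotropic kernel to the other space.

Lowering the level step by step is also the strategy of \cite{Wa} and \cite{LM}. For finite Weil representations, invariants are counted as orbits in a permutation basis in \cite{Z}, and are spanned by means of self-dual isotropic subgroups in \cite{NRS}.

\smallskip

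Section \ref{Latt} contains the required facts on lattice functions, and Section \ref{Orb} determines the invariant functions. Section \ref{Fix} transfers the result to an arbitrary dual pair. Depth preservation is proved in Section \ref{Dep}, and Section \ref{Unr} treats the unramified pairs.

\section{Even Lattice Functions \label{Latt}}

Let $D$ be $F$, a quadratic field extension of $F$, or the quaternion division algebra over $F$, with its standard involution $x\mapsto\overline{x}$. Extend the normalized valuation of $F$ to $D$. For $t\in\mathbb{R}$, let $D_{t}$ and $D_{t+}$ be defined by $\val x\geq t$ and $\val x>t$ respectively.

Let $W$ be a finite-dimensional right $D$-space with a non-degenerate $\varepsilon$-Hermitian form, so that $(ua,u'b)=\overline{a}(u,u')b$ and $(u',u)=\varepsilon\overline{(u,u')}$ with $\varepsilon=\pm1$. We write $G$ for its isometry group, and $W^{-}$ for the same space with the opposite form. With $T(x):=x+\varepsilon\overline{x}$ we have
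\[(u+u',u+u')=(u,u)+(u',u')+T\big((u,u')\big)\qquad\text{and}\qquad\overline{a}T(x)a=T(\overline{a}xa).\]
The space is \emph{split} if it has a \emph{Witt basis}, namely a basis $\{e_{i},f_{i}\}$ with $(e_{i},e_{j})=(f_{i},f_{j})=0$ and $(e_{i},f_{j})=\delta_{ij}$. In general $W$ is the orthogonal sum of a split space and of its anisotropic kernel $W^{\an}$.

A \emph{lattice function} on $W$ is a decreasing, left continuous family $N=(N_{t})_{t\in\mathbb{R}}$ of $D_{0}$-lattices with $N_{t}a=N_{t+\val a}$ for $a\in D^{\times}$. We set $N_{t+}:=\bigcup_{t'>t}N_{t'}$, and call $t$ a \emph{jump} if $N_{t}\neq N_{t+}$. The jumps form finitely many cosets of $\mathbb{Z}$. The sum $\gr N:=\bigoplus_{t}N_{t}/N_{t+}$ is a vector space over the graded division ring $\gr D$. Any lift $\{w_{i}\}$ of a homogeneous basis, of degrees $t_{i}$, \emph{splits} $N$, in the sense that $N_{t}=\bigoplus_{i}w_{i}D_{t-t_{i}}$. The dual lattice function
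\[N^{\#}_{t}:=\{u\in W\mid(N_{t'},u)\subseteq D_{t+t'}\text{ for all }t'\}\]
is split by the dual basis, with degrees $-t_{i}$. In particular $N^{\#\#}=N$.

We call $N$ \emph{even} if $N\subseteq N^{\#}$ and $(u,u)\in T(D_{2t})$ for all $u\in N_{t}$. Equivalently, there is a sesquilinear form $\beta$ with
\begin{equation}
(u,u')=\beta(u,u')+\varepsilon\overline{\beta(u',u)}\qquad\text{and}\qquad\beta(N_{t},N_{t'})\subseteq D_{t+t'} \label{half}
\end{equation}
(take $\beta$ upper triangular in a splitting basis). By a \emph{maximal} lattice function we mean a maximal even one. Clearly a self-dual even lattice function is maximal. These are the \emph{normes maximinorantes} of \cite{BT}, where the next lemma originates. We include the short proof.

\begin{lem}
The formula $N^{\an}_{t}:=\{u\in W^{\an}\mid(u,u)\in T(D_{2t})\}$ defines the largest even lattice function on $W^{\an}$. A lattice function $N$ on $W$ is maximal if and only if
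\begin{equation}
N_{t}=N^{\an}_{t}\oplus\bigoplus_{i}(e_{i}D_{t-a_{i}}\oplus f_{i}D_{t+a_{i}}) \label{std}
\end{equation}
for some embedding of $W^{\an}$ in $W$, some Witt basis of its orthogonal complement, and some $a_{i}\in\mathbb{R}$. \label{maximal}
\end{lem}

\begin{proof}
Take $u\in N^{\an}_{t}$ and $u'\in N^{\an}_{t'}$, and suppose that $\val(u,u')<t+t'$. After rescaling $u'$ we have $(u,u')=1$ and $t+t'>0$. Write $(u,u)=T(x)$ and $(u',u')=T(y)$ with $x\in D_{2t}$ and $y\in D_{2t'}$. The contraction $z\mapsto-x-\overline{z}yz$ of $D_{2t}$ has a fixed point $z$. Then $u+u'z$ is isotropic, and it is non-zero because its pairing with $u'$ is a unit. This contradiction shows that $(N^{\an}_{t},N^{\an}_{t'})\subseteq D_{t+t'}$. Hence the open set $N^{\an}_{t}$ is bounded and closed under addition, and the first assertion follows.

Let $N$ be maximal, let $e\neq0$ be isotropic, and let $a$ be the largest number with $e\in N^{\#}_{a}$. Since $N_{t}+eD_{t-a}$ is even, we have $e\in N_{a}$. By the choice of $a$ there is $u\in N_{-a}$ with $(e,u)=1$. If $(u,u)=T(y)$ with $y\in D_{-2a}$, then $f:=u-e\overline{y}\in N_{-a}$ is isotropic and $(e,f)=1$. The orthogonal projection $w\mapsto\varepsilon e(f,w)+f(e,w)$ maps $N_{t}$ into $eD_{t-a}\oplus fD_{t+a}$, so that this plane splits off, and induction gives Equation \eqref{std}. Conversely, the same projections split every even lattice function containing one of that form, and so the two are equal.
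\end{proof}

The space $W^{\square}:=W\oplus(W^{\an})^{-}$ is split. We shall pass from it back to $W$ as follows.

\begin{lem}
If $N^{\square}$ is a maximal lattice function on $W^{\square}$, then
\[N_{t}:=\{u\in W\mid u+u'\in N^{\square}_{t}\text{ for some }u'\in N^{\an}_{t}\subseteq(W^{\an})^{-}\}\]
is a maximal lattice function on $W$. \label{glue}
\end{lem}

\begin{proof}
It is even because $N^{\square}$ and $N^{\an}$ are. Since $N^{\square}$ is self-dual, the dual of $N^{\square}\cap W$ is the projection of $N^{\square}$ to $W$. As $N$ contains $N^{\square}\cap W$, this projection contains $N^{\#}$. Now let $N'\supseteq N$ be even and take $u\in N'_{t}\subseteq N^{\#}_{t}$. Then $u+u'\in N^{\square}_{t}$ for some $u'\in(W^{\an})^{-}$. Both $(u,u)$ and $(u+u',u+u')$ lie in $T(D_{2t})$, hence so does $(u',u')$. Thus $u'\in N^{\an}_{t}$ and $u\in N_{t}$.
\end{proof}

To an even lattice function $N$ we attach the compact open subgroup
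\[J_{N}:=\{g\in G\mid(g-1)N^{\#}_{t}\subseteq N_{t}\text{ for all }t\},\]
which stabilizes $N$ and $N^{\#}$. For $s\geq0$ the shift $N(s)_{t}:=N_{t+s}$ is again even, with $N(s)^{\#}_{t}=N^{\#}_{t-s}$ and $J_{N(s)}\subseteq J_{N}$.

We need Witt's theorem for $J_{N}$. The statement is modeled on Kneser's theorem \cite{Kn}, and the proof uses Wall's parametrization of isometries \cite{Wl}.

\begin{lem}
Let $N$ be even, and for $1\leq i\leq k$ take $u_{i}$ and $u'_{i}$ in $N^{\#}_{t_{i}}$ with $u'_{i}-u_{i}\in N_{t_{i}}$. Assume that the classes of the $u_{i}$ in $N^{\#}_{t_{i}}/N^{\#}_{t_{i}+}$ are linearly independent in $\gr N^{\#}$, that the same holds for the $u'_{i}$, and that
\begin{equation}
(u'_{i},u'_{j})-(u_{i},u_{j})\in\begin{cases}D_{(t_{i}+t_{j})+}, & i\neq j, \\ T(D_{2t_{i}+}), & i=j.\end{cases} \label{Gram}
\end{equation}
Then there is $g\in J_{N}$ with $gu_{i}-u'_{i}\in N_{t_{i}+}$ for all $i$. \label{Witt}
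\end{lem}

\begin{proof}
Let $\mathbf{d}=(d_{1},\ldots,d_{l})$ be a row of vectors, and write $(\mathbf{d},w)$ for the column with entries $(d_{j},w)$. If $C$ is an invertible matrix with $C_{ij}+\varepsilon\overline{C_{ji}}=-(d_{i},d_{j})$, then expanding $(gw,gw')$ shows that
\begin{equation}
gw:=w+\mathbf{d}\,C^{-1}(\mathbf{d},w) \label{Wall}
\end{equation}
is an isometry. It lies in $J_{N}$ provided that $d_{j}\in N_{\sigma_{j}}$ and $(C^{-1})_{ij}\in D_{-\sigma_{i}-\sigma_{j}}$ for some numbers $\sigma_{j}$.

Neither the hypotheses nor the conclusion change if we apply an element of $J_{N}$ to all the $u_{i}$, or alter $u_{i}$ by an element of $N_{t_{i}+}$. By induction we may therefore assume that $u_{i}=u'_{i}$ for $i<k$. Write $u$, $u'$, and $t$ for $u_{k}$, $u'_{k}$, and $t_{k}$, and set $d:=u'-u\in N_{t}$. Equation \eqref{Gram} gives $(d,u_{i})\in D_{(t+t_{i})+}$ for $i<k$, and $T\big((d,u)\big)+(d,d)=T(z)$ for some $z\in D_{2t+}$. Thus $x:=(d,u)-z\in D_{2t}$ satisfies $T(x)=-(d,d)$.

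If $\val x=2t$, take $\mathbf{d}=(d)$, $C=(x)$, and $\sigma_{1}=t$. If $\val x>2t$, complete each of the two families to a splitting basis of $N^{\#}$. The dual bases contain vectors $h_{1}$ and $h_{2}$ in $N_{-t}$, orthogonal to $u_{i}$ for $i<k$, with $(h_{1},u)=(h_{2},u')=1$. For one of $h_{1}$, $h_{2}$, and $h_{1}+h_{2}$, say $h$, both $(h,u)$ and $(h,u')$ are units. Take
\[\mathbf{d}=(d,h),\qquad C=\begin{pmatrix}x & -(u',h) \\ (h,u) & -\beta(h,h)\end{pmatrix},\qquad(\sigma_{1},\sigma_{2})=(t,-t),\]
with $\beta$ as in Equation \eqref{half}. Then $C$ satisfies the required identity. When $x$ is replaced by 0 the inverse exists and obeys the required bounds, since the anti-diagonal entries are units. A geometric series gives the same for $C$.

In both cases Equation \eqref{Wall} defines an element $g\in J_{N}$. The column $(\mathbf{d},u)$ is the first column of $C$ with $z$ added to its first entry, so that $gu\equiv u+d$ modulo $N_{t+}$. For $i<k$ the column $(\mathbf{d},u_{i})$ has its first entry in $D_{(t+t_{i})+}$ and no other non-zero entry, so that $gu_{i}\equiv u_{i}$ modulo $N_{t_{i}+}$.
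\end{proof}

\section{Orbits and Invariant Functions \label{Orb}}

Fix $m\geq0$, and let $G$ act by substitution on the space $\mathcal{S}(W^{m})$ of locally constant complex functions of compact support. Let $P$ be the group of operators on this space that is generated by
\[\phi(\mathbf{u})\mapsto\phi(\mathbf{u}a)\qquad\text{and}\qquad\phi(\mathbf{u})\mapsto\xi\big(\operatorname{Gram}(\mathbf{u})\big)\phi(\mathbf{u}),\]
where $a\in\operatorname{GL}_{m}(D)$ and $\xi$ is a character of the additive group of $\varepsilon$-Hermitian matrices. These operators commute with $G$.

For an even $N$ and $\mathbf{t}\in\mathbb{R}^{m}$, consider the finite-dimensional subspaces
\[\mathcal{S}(N,\mathbf{t}):=\mathbb{C}\Big[\prod_{i}N^{\#}_{t_{i}}/N_{t_{i}}\Big]\subseteq\mathcal{S}^{+}(N,\mathbf{t}):=\mathbb{C}\Big[\prod_{i}N^{\#}_{t_{i}}/N_{t_{i}+}\Big]\]
of $\mathcal{S}(W^{m})$, where a coset stands for its characteristic function. The group $J_{N}$ acts trivially on the first one and permutes the basis of the second. Let $\mathcal{M}(N)$ be the span of all the $P$-translates of the spaces $\mathcal{S}(N,\mathbf{t})$, for $\mathbf{t}\in\mathbb{R}^{m}$.

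\begin{prop}
Every $J_{N}$-invariant element of $\mathcal{S}^{+}(N,\mathbf{t})$ lies in $\mathcal{M}(N)$. \label{step}
\end{prop}

\begin{proof}
Set $X:=\prod_{i}N^{\#}_{t_{i}}/N_{t_{i}+}$. Define the rank of $\mathbf{u}\in X$ to be the dimension of the subspace of $\gr N^{\#}$ spanned by the classes of the $u_{i}$ in degrees $t_{i}$. It is constant on $J_{N}$-orbits. We prove by induction on the rank $k$ that the characteristic function of the orbit of $\mathbf{u}$ lies in $\mathcal{M}(N)$.

Number the coordinates so that the classes of $u_{1},\ldots,u_{k}$ are independent. For $j>k$ there are $x_{ij}\in D_{t_{j}-t_{i}}$ with $u_{j}-\sum_{i\leq k}u_{i}x_{ij}\in N^{\#}_{t_{j}+}$. The corresponding element of $\operatorname{GL}_{m}(D)$ permutes the orbits in $X$ and preserves their ranks. We may thus assume that $u_{j}\in N^{\#}_{t_{j}+}$ for $j>k$. Then the characteristic function of
\[Y_{0}:=\prod_{i\leq k}(u_{i}+N_{t_{i}})\times\prod_{j>k}(u_{j}+N_{t_{j}+})\]
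lies in $\mathcal{S}(N,\mathbf{t}')$, where $\mathbf{t}'$ is obtained by slightly increasing $t_{j}$ for $j>k$.

Let $Y$ be the set of $\mathbf{u}'\in Y_{0}$ that satisfy Equation \eqref{Gram} for $i,j\leq k$. This is an open and closed condition on the Gram matrix. On a compact set of matrices every locally constant function is a finite linear combination of characters, so the characteristic function of $Y$ lies in $\mathcal{M}(N)$. Now $Y$ is a union of orbits in $X$, all of rank at most $k$. By Lemma \ref{Witt}, and since $J_{N}$ acts trivially on $N^{\#}_{t_{j}+}/N_{t_{j}+}$, the only one of rank $k$ is the orbit of $\mathbf{u}$. The induction hypothesis takes care of the others.
\end{proof}

Repeating this step determines all the invariants.

\begin{thm}
For every even lattice function $N$ we have $\mathcal{S}(W^{m})^{J_{N}}=\mathcal{M}(N)$. \label{inv}
\end{thm}

\begin{proof}
The right hand side is clearly contained in the left one. Let $\Pi$ be the operator of averaging over $J_{N}$. It commutes with $P$ and preserves each space $\mathcal{S}^{+}(N(s),\mathbf{t})$. Since $\mathcal{S}(W^{m})$ is the union of the spaces $\mathcal{M}(N(s))$, it suffices to prove that $\Pi\mathcal{M}(N(s))\subseteq\mathcal{M}(N)$ for all $s>0$.

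Let $\Sigma\subseteq\mathbb{R}$ be the closed discrete set consisting of 0 and of the numbers $\frac{a+b}{2}$ with $a$ and $b$ jumps of $N$. Let $s'\geq0$ be the largest element of $\Sigma$ that is smaller than $s$. Given $t$, there are jumps $a\leq s-t$ and $b<s+t$ of $N$ with $N^{\#}_{t-s}=N^{\#}_{-a}$ and $N_{t+s}=N_{b+}$. Then $a+b\leq2s'$, so that $t':=\frac{b-a}{2}$ satisfies
\[N^{\#}_{t-s}\subseteq N^{\#}_{t'-s'}\qquad\text{and}\qquad N_{t+s}\supseteq N_{(t'+s')+}.\]
Doing this in each coordinate gives $\mathcal{S}(N(s),\mathbf{t})\subseteq\mathcal{S}^{+}(N(s'),\mathbf{t}')$. As $J_{N(s')}\subseteq J_{N}$, Proposition \ref{step} for $N(s')$ yields $\Pi\mathcal{M}(N(s))\subseteq\Pi\mathcal{M}(N(s'))$. We reach $s'=0$ after finitely many steps.
\end{proof}

\section{Fixed Vectors in the Weil Representation \label{Fix}}

Let $V$ be a non-degenerate $(-\varepsilon)$-Hermitian right $D$-space, with isometry group $G'$. Section \ref{Latt} applies to $V$ as well, and we denote its lattice functions by $L$. Set $\mathbb{W}:=W\otimes_{D}V$, where $ua\otimes v=u\otimes v\overline{a}$. Sesquilinear forms $\beta$ on $W$ and $\gamma$ on $V$ give an $F$-bilinear form
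\[(\beta\otimes\gamma)(u\otimes v,u'\otimes v'):=\tr\big(\beta(u,u')\overline{\gamma(v,v')}\big)\]
on $\mathbb{W}$, where $\tr$ is the identity if $D=F$ and $\tr x=x+\overline{x}$ otherwise. Its transpose is $\beta^{*}\otimes\gamma^{*}$, where $\beta^{*}(u,u'):=\overline{\beta(u',u)}$. The given forms $B_{W}$ and $B_{V}$ on $W$ and $V$ produce the symplectic form $\langle\cdot,\cdot\rangle=B_{W}\otimes B_{V}$.

Fix a non-trivial character $\psi$ of $F$, and let $c$ be the number such that $\psi\circ\tr$ is trivial on $D_{c+}$ but not on $D_{c}$. We use the following standard facts from Chapter 2 of \cite{MVW}. The space $\omega$ of the irreducible smooth Heisenberg representation carries operators with
\[\rho(w)\rho(w')=\psi\big(\tfrac{1}{2}\langle w,w'\rangle\big)\rho(w+w').\]
The pairs $(g,M)\in G\times\operatorname{GL}(\omega)$ with $M\rho(w)M^{-1}=\rho(gw)$ form an extension $\widetilde{G}$ of $G$ by $\mathbb{C}^{\times}$, which commutes with the analogous extension $\widetilde{G}'$. A tilde will always denote an inverse image in one of these groups. Orthogonal sums of spaces give tensor products, and replacing $V$ by $V^{-}$ replaces $\omega$ by its contragredient $\omega^{\vee}$.

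For even lattice functions $N$ on $W$ and $L$ on $V$ we set
\[A(N,L):=\sum_{t+t'>c/2}N_{t}\otimes L_{t'}\subseteq\mathbb{W}.\]
When $p=2$ the restriction of $\rho$ to this lattice need not be a representation, because of the factor $\frac{1}{2}$. Evenness provides a canonical correction.

\begin{lem}
Let $\beta$ and $\gamma$ be forms as in Equation \eqref{half} for $N$ and $L$ respectively. Then
\[\lambda(w):=\psi\big(\tfrac{1}{2}(\beta\otimes B_{V})(w,w)\big)\rho(w)=\psi\big(\tfrac{1}{2}(B_{W}\otimes\gamma)(w,w)\big)\rho(w)\]
for $w\in A(N,L)$, and $\lambda$ is a representation of $A(N,L)$ that is independent of $\beta$ and $\gamma$. \label{lift}
\end{lem}

\begin{proof}
By the definition of $c$, the character $\psi$ kills the values on $A(N,L)$ of the tensor product of $\beta$ or $\beta^{*}$ with $\gamma$ or $\gamma^{*}$. We have $B_{W}=\beta+\varepsilon\beta^{*}$ and $B_{V}=\gamma-\varepsilon\gamma^{*}$. Hence the two arguments of $\psi$ differ by $\varepsilon(\beta\otimes\gamma^{*})(w,w)$, which gives the equality and the independence. The form $b:=\beta\otimes B_{V}$ satisfies $b(w,w')-b(w',w)=\langle w,w'\rangle$, and so
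\[\lambda(w)\lambda(w')=\psi\big(-b(w',w)\big)\lambda(w+w')=\lambda(w+w').\qedhere\]
\end{proof}

Let $\omega(N,L)$ be the space of vectors fixed by $\lambda$. It is non-zero and finite-dimensional, as for any such lifting of a lattice to the Heisenberg group. The construction is symmetric in $W$ and $V$, is equivariant under $\widetilde{G}\times\widetilde{G}'$, and takes orthogonal sums to tensor products. Moreover,
\begin{equation}
\omega(N(s),L)=\omega(N,L(s))\qquad\text{for }s\geq0, \label{swap}
\end{equation}
since both sides are defined by the same lattice and the same operators.

\smallskip

Assume that $V$ is split, with a Witt basis $\{e_{i},f_{i}\}_{i=1}^{m}$. In the associated Schr\"odinger model $\omega=\mathcal{S}(W^{m})$, the operator $\rho(u\otimes e_{i})$ translates the variable $u_{i}$ by $u$, and $\rho(u\otimes f_{i})$ multiplies by $\psi(\tr(u_{i},u))$. The operators in $P$ come from elements of $\widetilde{G}'$ lying over the Siegel parabolic subgroup. Substitution defines a splitting of $\widetilde{G}$, which we call the \emph{linear action} of $G$. It is independent of the Witt basis, because $G'$ is transitive on such bases and $\widetilde{G}'$ commutes with $\widetilde{G}$.

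\begin{lem}
Let $V$ be split, and let $L$ be a maximal lattice function, written as in Equation \eqref{std}. In the associated model we have $\omega(N,L)=\mathcal{S}^{+}(N,\mathbf{t})$, with $t_{i}=\frac{c}{2}-a_{i}$. The linear action of $J_{N(s)}$ on this space is trivial for $s>0$. It is also trivial for $s=0$ if no $t_{i}$ is a jump of $N$. \label{split}
\end{lem}

\begin{proof}
The lattice $A(N,L)$ is the sum of the groups $N_{t_{i}+}\otimes e_{i}$ and $N_{(c-t_{i})+}\otimes f_{i}$. On each of them $\lambda=\rho$, since $e_{i}$ and $f_{i}$ are isotropic. A splitting basis shows that the annihilator of $N_{(c-t)+}$ under $\psi(\tr(\cdot,\cdot))$ is $N^{\#}_{t}$. This gives the first assertion, and the others follow from the definition of $J_{N(s)}$.
\end{proof}

For any $V$ the space $V\oplus V^{-}$ is split, and the linear action of $g$ on $\omega\otimes\omega^{\vee}$ is $M\otimes M^{\vee}$ for any $(g,M)\in\widetilde{G}$. Indeed, the two operators are proportional, and both preserve the natural pairing, which is a multiple of evaluation at 0 when the $f_{i}$ span the diagonal.

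Now write $V=V^{\an}\oplus V_{0}$ with $V_{0}$ split, and accordingly $\omega=\omega^{\an}\otimes\omega_{0}$. For $(g,M)\in\widetilde{G}$, the operator $M$ is the tensor product of a unique operator $M^{\an}$ with the linear action of $g$ on $\omega_{0}$. This makes $\omega^{\an}$ a representation of $\widetilde{G}$. By the previous paragraph, $M\otimes(M^{\an})^{\vee}$ is the linear action of $g$ on the Weil representation
\[\omega^{\square}=\omega\otimes(\omega^{\an})^{\vee}\]
attached to $V^{\square}$. In particular $M^{\an}$ does not depend on the embedding of $V^{\an}$ in $V$. We obtain a finite-dimensional representation
\[\tau(N):=\omega^{\an}(N,L^{\an})\]
of $\widetilde{J}_{N}$. It takes the place of the trivial representation in the general form of Theorem \ref{inv}.

\begin{thm}
Let $V$ be arbitrary, and let $N$ be an even lattice function on $W$. The image of every $\widetilde{J}_{N}$-map $\tau(N)\to\omega$ is contained in $\sum_{L}\omega(N,L)$, where $L$ runs over the maximal lattice functions on $V$. Conversely, for $s>0$ each of these summands is a direct sum of copies of $\tau(N)$ as a representation of $\widetilde{J}_{N(s)}$. \label{span}
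\end{thm}

\begin{proof}
The dual of $\tau(N)$ is the space of vectors in $(\omega^{\an})^{\vee}$ that are fixed by $A(N,L^{\an})$. A map as in the statement is therefore a $J_{N}$-invariant vector $\phi\in\omega\otimes\tau(N)^{\vee}\subseteq\omega^{\square}$. By left continuity, $\mathcal{S}(N,\mathbf{t})=\mathcal{S}^{+}(N,\mathbf{t}')$ when each $t'_{i}$ is slightly smaller than $t_{i}$. Hence Theorem \ref{inv} and Lemma \ref{split} give a finite sum
\[\phi=\sum_{j}\phi_{j},\qquad\phi_{j}\in\omega^{\square}(N,L^{\square}_{j}),\]
with maximal lattice functions $L^{\square}_{j}$ on $V^{\square}$. Let $Q$ be the average of $1\otimes\lambda(w)$ over $w\in A(N,L^{\an})$. It projects $\omega^{\square}$ onto $\omega\otimes\tau(N)^{\vee}$, so that $\phi=\sum_{j}Q\phi_{j}$.

Fix $j$, and let $L$ be the maximal lattice function that Lemma \ref{glue} attaches to $L^{\square}_{j}$. Take $u\in N_{t}$ and $v\in L_{t'}$ with $t+t'>\frac{c}{2}$, and choose $v'\in L^{\an}_{t'}$ with $v+v'\in(L^{\square}_{j})_{t'}$. Computing all the operators with the same form $\beta$, we have $\lambda(u\otimes(v+v'))=\lambda(u\otimes v)\otimes\lambda(u\otimes v')$. As $Q$ absorbs the second factor,
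\[\big(\lambda(u\otimes v)\otimes1\big)Q\phi_{j}=Q\lambda\big(u\otimes(v+v')\big)\phi_{j}=Q\phi_{j}.\]
Thus $Q\phi_{j}\in\omega(N,L)\otimes\tau(N)^{\vee}$, which gives the first assertion.

For the second one, decompose $V$ according to Equation \eqref{std} for $L$. Then $\omega(N,L)=\tau(N)\otimes\mathcal{S}^{+}(N,\mathbf{t})$, and Lemma \ref{split} applies to the second factor.
\end{proof}

\section{Preservation of Depth \label{Dep}}

Let $\pi$ be a non-zero smooth representation of $\widetilde{G}$ that is \emph{genuine}, meaning that $\mathbb{C}^{\times}$ acts by scalar multiplication. Then $\pi\otimes(\omega^{\an})^{\vee}$ is a smooth representation of the Jacobi group, the semi-direct product of $G$ with the Heisenberg group of $W\otimes V^{\an}$. For the metaplectic group this passage is classical (see \cite{BS}). A maximal lattice function $\Lambda$ on $W$ gives a decreasing family of compact subgroups of the Jacobi group, generated by $J_{\Lambda(r/2)}$ and the lift of $A(\Lambda(r/2),L^{\an})$. We define the \emph{depth} of $\pi$ by the existence of fixed vectors for these subgroups, that is,
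\begin{equation}
d(\pi):=\inf\Big\{r>0\ \Big|\ \operatorname{Hom}_{\widetilde{J}_{\Lambda(r/2)}}\big(\tau(\Lambda(r/2)),\pi\big)\neq0\text{ for some maximal }\Lambda\Big\}. \label{depth}
\end{equation}
For each $\Lambda$ the condition holds for large $r$ and persists when $r$ increases. It involves $V$ only through its Witt tower. Exchanging $W$ and $V$ defines representations $\tau'(L)$ and a depth for $\widetilde{G}'$.

\begin{thm}
Let $(G,G')$ be any dual pair as above, in any residue characteristic. If $\pi$ and $\pi'$ are irreducible genuine representations of $\widetilde{G}$ and $\widetilde{G}'$ such that $\pi\otimes\pi'$ is a quotient of $\omega$, then $d(\pi)=d(\pi')$. \label{main}
\end{thm}

\begin{proof}
Let $\Phi:\omega\to\pi\otimes\pi'$ be the quotient map, and take $r'>r>d(\pi)$. For some maximal $\Lambda$ there is a non-zero $\widetilde{J}_{\Lambda(r/2)}$-map from $\tau(\Lambda(r/2))$ to $\pi\otimes\pi'$. It lifts to $\omega$, because smooth genuine representations of this group are semisimple. By the first part of Theorem \ref{span} and Equation \eqref{swap}, there is a maximal $L$ such that $\Phi$ does not vanish on
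\[\omega(\Lambda(r/2),L)=\omega(\Lambda,L(r/2)).\]
Now apply the second part of that theorem, with $W$ and $V$ exchanged. Under $\widetilde{J}_{L(r'/2)}$ the latter space is a sum of copies of $\tau'(L(r/2))$, so that this representation admits a non-zero map to $\pi'$. It is a subrepresentation, hence a direct summand, of $\tau'(L(r'/2))$. Therefore $d(\pi')\leq r'$. This shows that $d(\pi')\leq d(\pi)$, and equality follows by symmetry.
\end{proof}

We now compare Equation \eqref{depth} with the depth of Moy and Prasad. For a representation of $G$, the latter is the infimum of those $r>0$ for which some filtration subgroup $G_{x,r}$ has a non-zero fixed vector. By \cite{BT}, the maximal lattice functions form the enlarged building of $G$, with apartments given by Equation \eqref{std}, and this identification is compatible with unramified extensions. Let $E_{0}$ be the unramified quadratic extension of $F$, and $\varpi$ a uniformizer of $F$.

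\begin{prop}
Assume that $D$ is $F$ or $E_{0}$, and that $W$ is not a quadratic space of even dimension with ramified discriminant character. If $\Lambda$ corresponds to the point $x$, then $J_{\Lambda(r/2)}=G_{x,r}$ for all $r>0$. Moreover, $\Lambda$ is self-dual unless $W$ is a quadratic space of odd dimension. \label{MP}
\end{prop}

\begin{proof}
By the classification of anisotropic spaces, $W^{\an}$ is an orthogonal sum of at most two pieces, whose values have valuations of different parity. Each piece is a rescaled norm form of $E_{0}$, except for one line in the odd orthogonal case. The lattice function from Lemma \ref{maximal} is the sum of those of the pieces. On a norm form it is self-dual, which proves the last assertion. The group splits over $E_{0}$, where $\Lambda$ remains of the form \eqref{std}, or becomes a lattice function for a general linear group if $D=E_{0}$. Both filtrations are obtained from the ones over $E_{0}$ by taking rational points, and for the general linear group they agree by definition.

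We may thus assume that $D=F$ and $\dim W^{\an}\leq1$. Then $G_{x,r}$ is generated by the part of level $r$ of the diagonal torus and by the root elements $u_{\alpha}(z)$ with $\val z+\alpha(x)\geq r$. Their matrices show that they lie in $J_{\Lambda(r/2)}$. Conversely, $g\in J_{\Lambda(r/2)}$ satisfies $(g-1)\Lambda_{t}\subseteq\Lambda_{t+r}$ for all $t$. Order the basis so that the Gram matrix is anti-diagonal. Then $g$ is a product of a lower unipotent, a diagonal, and an upper unipotent matrix, all satisfying this congruence. They lie in $G$ by the uniqueness of the decomposition. The unipotent factors are products of root elements as above, since the parameters can be read successively from matrix entries. Hence the diagonal factor lies in $J_{\Lambda(r/2)}$. It cannot act as $-1$ on a line $W^{\an}$, where $2\Lambda^{\#}_{t}=\Lambda_{t}$, and so it belongs to the part of level $r$ of the torus.
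\end{proof}

If $W$ is a quadratic space then $V$ is symplectic, hence split. We view $\pi$ as a representation of $\operatorname{O}(W)$ through the linear action, as usual, and then $\tau(N)$ is trivial. Theorem \ref{main} and Proposition \ref{MP} thus have the following consequence.

\begin{cor}
Let $\pi$ be an irreducible representation of an odd orthogonal group, and let $\pi'$ be a non-zero theta lift of $\pi$ to a metaplectic group. Then $d(\pi')$ is the Moy--Prasad depth of $\pi$. \label{oddorth}
\end{cor}

This applies in particular to the correspondence between $\operatorname{Mp}_{2n}$ and the groups $\operatorname{SO}_{2n+1}$ studied in \cite{GSa}.

\begin{rmk}
The representation $\tau$ cannot be omitted from Equation \eqref{depth}. Take $p=2$ and $G=\operatorname{SL}_{2}(F)$, and let $V$ be the norm form of a ramified quadratic extension $E$. Evaluation at 0 on $\omega=\mathcal{S}(V)$ gives a non-zero $\operatorname{O}(V)$-invariant map to the principal series induced from the quadratic character $\chi_{E}$. Hence the trivial representation of $\operatorname{O}(V)$ corresponds to a constituent of this principal series. Since $\chi_{E}$ is wildly ramified and parabolic induction preserves depth by \cite{MP2}, that constituent has positive Moy--Prasad depth. \label{fails}
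\end{rmk}

\section{Unramified Dual Pairs \label{Unr}}

In this section we assume either that $D=E_{0}$, or that $D=F$ and the quadratic space among $W$ and $V$ has even dimension and unramified (possibly trivial) discriminant character. By Proposition \ref{MP}, the maximal lattice functions on both spaces are the self-dual even ones.

We regard $\omega$ as a representation of $G\times G'$ through the standard splittings. For an orthogonal group this is the linear action. If $G$ is symplectic or unitary we use the splitting of \cite{Ku}. It depends on a character $\chi$ of $D^{\times}$, which is the discriminant character of $V$ when $D=F$. We need two of its properties. First, it is the restriction of the splitting for $W\oplus W^{-}$. Second, in a Schr\"odinger model attached to a Witt basis of $W\oplus W^{-}$, an element of the Siegel parabolic subgroup with Levi component $a$ multiplies the value at 0 by $\chi(\det a)|\det a|^{\dim V/2}$.

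We identify a lattice $N$ with the lattice function $N_{t}=N\varpi^{\lceil t\rceil}$. Thus lattices are the lattice functions with integral jumps, and $N^{\#}$ is the usual dual lattice.

\begin{lem}
Let $\Lambda$ and $L$ be maximal. If $\chi$ is trivial on $1+D_{0+}$, then $J_{\Lambda(s')}$ acts trivially on $\omega(\Lambda(s),L)$ for $s'>s\geq0$. If $\chi$ is unramified, $c=-1$, and $N\subseteq\Lambda$ and $L$ are lattices, then $J_{N}$ acts trivially on $\omega(N,L)$. When $G$ is orthogonal the conditions on $\chi$ are void. \label{triv}
\end{lem}

\begin{proof}
The orthogonal case is Lemma \ref{split}, since in the second assertion the numbers $t_{i}$ lie in $\frac{1}{2}+\mathbb{Z}$. In the other cases, apply that lemma to the maximal lattice function $L\oplus L$ on $V\oplus V^{-}$. It shows that for $(g,M)$ over the group in question, $M\otimes M^{\vee}$ is trivial on the tensor product of our space with its dual. Hence the group acts by a character, which we may compute on the non-zero subspace $\omega(\Lambda,L)$. So it suffices to show that this subspace is fixed by $K:=J_{\Lambda(s')}$ in the first case, and by $K:=J_{\Lambda}\supseteq J_{N}$ in the second.

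For this we may replace $W$ and $\Lambda$ by $W\oplus W^{-}$ and $\Lambda\oplus\Lambda$. The enlarged group $K$ still acts by a character. Choose a Witt basis as in Equation \eqref{std}. By Lemma \ref{split}, with the two spaces exchanged, evaluation at 0 does not vanish on $\omega(\Lambda,L)$. The assumption on $\chi$ now makes our character trivial on the intersection of $K$ with the Siegel parabolic subgroup, and likewise with the opposite one. These two intersections generate $K$, which is either a Moy--Prasad subgroup of positive level or a hyperspecial subgroup of a symplectic or unitary group.
\end{proof}

We obtain Pan's theorem, in its original form, for these pairs.

\begin{thm}
For a pair as in this section, with splitting characters that are trivial on $1+D_{0+}$, the theta correspondence preserves the Moy--Prasad depth in every residue characteristic. \label{MPpres}
\end{thm}

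\begin{proof}
Fix $\Lambda$, corresponding to a point $x$. For $r>0$ outside a discrete set we have $J_{\Lambda(r/2)}=J_{\Lambda(s')}$ for some $s'>\frac{r}{2}$. This group is $G_{x,r}$ by Proposition \ref{MP}. It acts trivially on $\omega(\Lambda(r/2),L)$ by Lemma \ref{triv}, hence on $\tau(\Lambda(r/2))$ by Theorem \ref{span}. For such $r$ the condition in Equation \eqref{depth} says that $\pi^{G_{x,r}}\neq0$. Both conditions persist when $r$ increases, so $d(\pi)$ is the Moy--Prasad depth. The same holds for $G'$, and Theorem \ref{main} applies.
\end{proof}

Finally, we determine the vectors fixed by the group $J_{N}$ of a lattice. This group need not be pro-$p$.

\begin{thm}
Consider a pair as in this section, with unramified splitting characters, and let $\psi$ have conductor $\mathcal{O}_{F}$. Assume that $W$ and $V$ contain self-dual even lattices $\Lambda$ and $L$. Then for every lattice $N\subseteq\Lambda$ we have
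\[\omega^{J_{N}}=\sum_{h\in G'}h\cdot\omega(N,L).\] \label{HW}
\end{thm}

\begin{proof}
Here $c=-1$, and the right hand side is fixed by $J_{N}$ by Lemma \ref{triv}. Decomposing $L$ as in Equation \eqref{std} shows that $L^{\an}$ is a lattice. Together with Lemma \ref{split}, it also shows that $J_{N}$ acts trivially on $\tau(N)$. Every $J_{N}$-fixed vector therefore lies in the image of a $J_{N}$-map $\tau(N)\to\omega$.

We follow the proof of Theorem \ref{span}. As $N$ has integral jumps, we have $\mathcal{S}(N,\mathbf{t})=\mathcal{S}^{+}(N,\mathbf{t}')$ with $t'_{i}=\lceil t_{i}\rceil-\frac{1}{2}$. The numbers $a_{i}=\frac{c}{2}-t'_{i}$ are then integers, so that the $L^{\square}_{j}$ can be taken to be lattices. The maximal lattice functions produced by Lemma \ref{glue} are then lattices too. Each of them has the form \eqref{std}, with all $a_{i}=0$ after rescaling the Witt basis. It is therefore $hL$ for some $h\in G'$, and $\omega(N,hL)=h\cdot\omega(N,L)$.
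\end{proof}

In this setting $A(N,L)=N\otimes L$. In the lattice model attached to $\Lambda\otimes L$ and $\lambda$, the space $\omega(N,L)$ consists of the functions supported on $N^{\#}\otimes L$. For odd $p$, Theorem \ref{HW} is thus the theorem of Howe and Waldspurger quoted in the Introduction. For $p=2$ it is the statement proposed as the first key lemma in \cite{Ta}, for the model normalized by Lemma \ref{lift}. The formulation in \cite{Ta} modifies $J_{N}$ by passing to a subgroup, which is unnecessary with this normalization. We do not address the second key lemma of that paper.

\begin{thebibliography}{MVW}

\bibitem[BS]{BS} R. Berndt, R. Schmidt, \emph{Elements of the Representation Theory of the Jacobi Group}, Progr. Math. 163, Birkh\"auser (1998).

\bibitem[BT]{BT} F. Bruhat, J. Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local. II: groupes unitaires}, Bull. Soc. Math. France 115, 141--195 (1987).

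\bibitem[GSa]{GSa} W. T. Gan, G. Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. 148 (2012).

\bibitem[GSu]{GSu} W. T. Gan, B. Sun, \emph{The Howe duality conjecture: quaternionic case}, in Representation Theory, Number Theory, and Invariant Theory, Progr. Math. 323 (2017).

\bibitem[GT]{GT} W. T. Gan, S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).

\bibitem[Kn]{Kn} M. Kneser, \emph{Witts Satz f\"ur quadratische Formen \"uber lokalen Ringen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972).

\bibitem[Ku]{Ku} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87, 361--401 (1994).

\bibitem[LM]{LM} H. Y. Loke, J.-J. Ma, \emph{Local theta correspondences between supercuspidal representations}, arXiv:1512.01797.

\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras, J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer (1987).

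\bibitem[MP1]{MP1} A. Moy, G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116, 393--408 (1994).

\bibitem[MP2]{MP2} A. Moy, G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71, 98--121 (1996).

\bibitem[NRS]{NRS} G. Nebe, E. M. Rains, N. J. A. Sloane, \emph{Self-Dual Codes and Invariant Theory}, Springer (2006).

\bibitem[O]{O} M. Oi, \emph{Depth preserving property of the local Langlands correspondence for non-quasi-split unitary groups}, arXiv:1807.08232.

\bibitem[P]{P} S.-Y. Pan, \emph{Depth preservation in local theta correspondence}, Duke Math. J. 113, 531--592 (2002).

\bibitem[SW]{SW} G. Savin, A. Wood, \emph{On the metaplectic group in even residual characteristic}, arXiv:1511.04821.

\bibitem[Ta]{Ta} S. Takeda, \emph{On the lattice model of the Weil representation and the Howe duality conjecture}, arXiv:1206.3589.

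\bibitem[TW]{TW} S. Takeda, A. Wood, \emph{Hecke algebra correspondences for the metaplectic group}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[Tr]{Tr} J. Trias, \emph{The $\ell$-modular local theta correspondence}, arXiv:2507.11421.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas $p$-adique, $p\neq2$}, Israel Math. Conf. Proc. 2, 267--324 (1990).

\bibitem[Wl]{Wl} G. E. Wall, \emph{The structure of a unitary factor group}, Publ. Math. IH\'ES 1 (1959).

\bibitem[Z]{Z} S. Zemel, \emph{Integral bases and invariant vectors for Weil representations}, arXiv preprint (2021).

\end{thebibliography}

\end{document}
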